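# How Much Effort Survives? Moral Hazard and Renegotiation with Many Actions and Many Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize renegotiation-proof mechanisms in the moral hazard model of Fudenberg and Tirole (1990) for any finite set of outcomes and any compact set of actions. Each action must be paid its full-commitment contract. The agent's mixed strategy must be a weighted occupation measure of a process on actions whose drift is determined by those contracts. The principal loses nothing by starting this process from a single action, and an optimum exists under a boundedness condition. The characterization needs no first-order approach, likelihood-ratio ordering or single crossing. We derive explicit solutions for finitely many actions, one-dimensional effort and flexible technologies.

**JEL:** D82, D86

## 1 Introduction

An incentive contract exposes the agent to risk so that he will work. Often the work is finished long before its results are known, as when an executive chooses an investment or a policyholder takes precautions. In the meantime the risk serves no purpose, and both parties would like to remove it. Fudenberg and Tirole (1990, henceforth FT) show what this does to incentives. A principal who is sure of the agent's action will insure him fully, so a costly action survives only if the agent randomizes. Renegotiation then becomes a problem of screening the action he took.

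FT solve the model with two outcomes. To our knowledge, it has remained unsolved for a general technology. With two outcomes, the agent's private information is one probability and his preferences satisfy single crossing. With more, the principal faces multidimensional screening with common values and type-dependent outside options. The distribution of types is also endogenous, because the agent can change both his action and his choice from the menu.

We solve the general problem by using the restriction that this endogeneity imposes: every action in use must give the agent the same ex ante payoff. Theorem 1 shows that incentive compatibility and renegotiation-proofness are equivalent to two conditions.

The first is *commitment contracts*. Each action is paid by the cheapest contract that would induce it, at the same rent, if renegotiation were impossible. Thus the contracts can be computed one at a time, without knowing the agent's strategy.

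The second is *unraveling*. An action's contract defines a direction in which probability shifts from well-paid to poorly paid outcomes and effort cost falls. Consider any process on the action set that has this drift, and stop it at an exponential time. The resulting distributions, reweighted by the marginal cost of the agent's utility, are exactly the renegotiation-proof strategies. Theorem 2 shows that the principal can start the process from one target action.

We give three applications. With finitely many actions, the problem at a given rent is a linear program. When the incentive multipliers of the commitment problems are unique, they are, up to scale, the transition rates of the process. With one-dimensional effort, FT's hazard-rate solution extends to any number of outcomes. With a flexible technology, the process follows the replicator equation.

**Related literature.** The closest work is FT and Ma (1991), who also obtains random actions under renegotiation. Chiappori, Macho, Rey and Salanié (1994) discuss the related difficulty caused by hidden savings. Other papers change the game. In Hermalin and Katz (1991) the principal observes a signal of the action. In Ma (1994) and Matthews (1995) the agent makes the offer. Attar, Bozzoli and Strausz (2026) restore the commitment outcome with mechanisms that send the agent private signals. We keep FT's game and generalize the technology to that of Grossman and Hart (1983), allowing infinitely many actions.

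The interim problem is a many-outcome version of monopoly insurance (Stiglitz, 1977; Chade and Schlee, 2012). Convex order enters the duals of multidimensional screening in Rochet and Choné (1998) and Daskalakis, Deckelbaum and Tzamos (2017). Incentive multipliers are read as transition probabilities in Myerson (1997) and as flows in Cai, Devanur and Weinberg (2016).

Our representation lemma combines theorems of Strassen (1965) and Meyer and Zheng (1984), in the spirit of Kellerer (1972). It resembles the occupation-measure results of Echeverría (1982) and Kurtz and Stockbridge (1998), except that we specify only the drift and test only against convex functions. Our last example uses wage formulas from Georgiadis, Ravid and Szentes (2024) and Castro-Pires, Kattwinkel and Knoepfle (2025).

**Roadmap.** Section 2 presents the model and Section 3 two benchmarks. Section 4 gives the characterization, Section 5 the applications, and Section 6 the limitations. Proofs are in the appendices.

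## 2 Model

**Environment.** The set $X$ of outcomes is finite. Outcome $x$ gives a risk-neutral principal revenue $r(x)$. An action is a pair $a=(p_a,c_a)$ consisting of a distribution over outcomes and a cost. The set of actions $A\subset\Delta(X)\times\mathbb R$ is nonempty and compact.

The agent's payoff from wage $w$ is $u(w)-c_a$, and his outside option is $0$. The function $u$ is defined on an open interval that is unbounded above. It is strictly concave and continuously differentiable, with $u'>0$. Let $I$ be its range and $h=u^{-1}$, and assume $\min_a c_a\in I$.

**Contracts.** A contract is a vector of utilities $v\in I^X$. We apply $h$ and $h'$ coordinate by coordinate. A family of contracts is *bounded* if it lies in a compact subset of $I^X$. Lotteries over contracts can be ignored, since replacing a lottery by its mean preserves incentives and weakly lowers wages.

The principal first offers a bounded menu. If the agent accepts, he privately takes an action. The principal may then offer a second bounded menu, and the agent selects a contract from either one. Finally, the outcome is realized.

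A *mechanism* $(f,v)$ consists of a mixed action $f\in\Delta(A)$ and a bounded Borel family $(v_a)_{a\in S}$, where $f(S)=1$. We identify mechanisms that differ on an $f$-null set. The mechanism is *incentive compatible with rent $R$* if
$$
p_a\cdot v_a-c_a=R\ \ge\ p_b\cdot v_a-c_b\qquad\text{for all }a\in S,\ b\in A. \tag{IC}
$$
This rules out every joint deviation in action and contract.

An *offer* is a bounded Borel family $(v'_a)_{a\in S'}$, with $S'\subset S$ and $f(S')=1$, such that
$$
p_a\cdot v'_a\ \ge\ \max\{p_a\cdot v_a,\ p_a\cdot v'_b\}\qquad\text{for all }a,b\in S'. \tag{1}
$$
The mechanism is *renegotiation-proof* if no offer has a wage bill $\int p_a\cdot h(v'_a)\,df$ below $\int p_a\cdot h(v_a)\,df$.

Following FT, the principal maximizes $\int p_a\cdot(r-h(v_a))\,df$ over incentive-compatible, renegotiation-proof mechanisms with $R\ge0$. Call the supremum $V$. The reason for this formulation is that any final allocation could be offered at the outset, which only tightens the constraints on later offers.

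## 3 Benchmarks: the separate problems

### 3.1 Pure moral hazard

Without renegotiation, the cheapest way to induce $a$ at rent $R$ solves
$$
\min_{v\in I^X}\ p_a\cdot h(v)\quad\text{subject to}\quad p_a\cdot v-c_a=R\ge p_b\cdot v-c_b\ \text{ for all }b\in A. \tag{$C_{a,R}$}
$$
We call a solution a *commitment contract*. Since $h$ is strictly convex, all solutions agree on the support of $p_a$.

For any action $a$ with contract $v_a$, define
$$
\lambda(a)=p_a\cdot h'(v_a),\qquad q_a(x)=\frac{p_a(x)h'(v_a(x))}{\lambda(a)},\qquad \beta(a)=\big(p_a-q_a,\ v_a\cdot(p_a-q_a)\big). \tag{2}
$$
Here $\lambda(a)$ is the marginal cost of raising utility at all outcomes, and $q_a$ is the share of that cost due to each outcome. The vector $\beta(a)$ lies in $\mathbb R^X\times\mathbb R$, as actions do. Its last coordinate equals $-\operatorname{Cov}_{p_a}(v_a,h'(v_a))/\lambda(a)\le0$.

Write $\pi(a)=p_a\cdot(r-h(v_a))$ for profit. For commitment contracts, $\lambda$, $\beta$ and $\pi$ depend only on $(a,R)$.

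### 3.2 Pure adverse selection

Now fix $f$ and the initial menu. The principal is a monopolistic insurer who minimizes the wage bill subject to (1). She gains by insuring a type, but must then compensate the types attracted to his new contract. If $f$ is degenerate, there is nobody to compensate and she removes all risk. A risky contract therefore survives only if its imitators are sufficiently likely. Their contracts must survive too, and with many outcomes there is no order in which to work through these requirements.

## 4 Characterization in the joint problem

Let $v=(v_a)_{a\in S}$ be a bounded Borel family. An *unraveling process* for $v$ is a càdlàg process $(Z_t)_{t\ge0}$ in $A$ that almost surely spends almost all its time in $S$, and for which
$$
Z_t-\int_0^t\beta(Z_s)\,ds
$$
is a martingale in the filtration generated by $Z$. The process *generates* the mixed action
$$
f(B)=\frac{\mathbb E\int_0^\infty e^{-t}\,\mathbf 1\{Z_t\in B\}/\lambda(Z_t)\,dt}{\mathbb E\int_0^\infty e^{-t}/\lambda(Z_t)\,dt}. \tag{3}
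$$
The index $t$ is an accounting device. The agent acts only once.

**Theorem 1.** *A mechanism $(f,v)$ is incentive compatible with rent $R$ and renegotiation-proof if and only if the following conditions hold:*

1. ***Commitment Contracts:*** *$v_a$ solves $(C_{a,R})$ for $f$-almost every $a$.*
2. ***Unraveling:*** *$f$ is generated by an unraveling process for $v$.*

*Condition 2 is equivalent to the requirement that*
$$
\int\lambda(a)\big[\Phi(a)-\beta(a)\cdot\nabla\Phi(a)\big]\,f(da)\ \ge\ 0 \tag{4}
$$
*for every convex $C^1$ function $\Phi$ on $\mathbb R^X\times\mathbb R$ that is nonnegative on $A$.*

Inequality (4) compares the cost and benefit of an offer that raises each type's utility in proportion to $\Phi$. The first term is the cost of that utility. The second is the saving from changing the risk each type bears. The proof shows that every such $\Phi$ corresponds to a feasible offer, and that no other offers need checking.

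The process records which actions protect a contract against renegotiation. Its drift is fixed by the commitment problem. Its martingale part is free, subject to keeping the process in $A$. The result therefore covers technologies in which distant incentive constraints bind.

For existence of an optimum we use the following assumption.

**Assumption 1.** *$I=\mathbb R$, and every $p_a$ has full support. There is $L<\infty$ such that any action that is a best response to some contract is a best response to a contract with $\max v-\min v\le L$.*

The second sentence holds whenever $A$ is finite.

**Theorem 2.** *Every incentive-compatible, renegotiation-proof mechanism is weakly less profitable than one with the same rent that is generated by an unraveling process with a deterministic starting point. Hence*
$$
V=\sup\ \frac{\mathbb E\int_0^\infty e^{-t}\,\pi(Z_t)/\lambda(Z_t)\,dt}{\mathbb E\int_0^\infty e^{-t}/\lambda(Z_t)\,dt}. \tag{5}
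$$
*The supremum is over rents $R\ge0$, bounded families of commitment contracts at rent $R$, and their unraveling processes with deterministic $Z_0$. Under Assumption 1 it is attained.*

We call $Z_0$ the *target*. Two properties of the two-outcome model carry over.

**Corollary 1.** *(i) If every $p_a$ has full support, the support of any incentive-compatible, renegotiation-proof $f$ contains a least-cost action. (ii) If $u=\log$, a positive rent is never optimal.*

### 4.1 How to use Theorem 1

Fix a rent and solve the commitment problem for each action. This gives $\lambda$, $\beta$ and $\pi$. One can then maximize $\int\pi\,df$ subject to (4), which is linear in $f$. Alternatively, one can identify the unraveling processes and compare targets in (5). The last step is a search over the scalar $R$. FT show that $R>0$ can be optimal, so this step is needed in general.

## 5 Applications

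### 5.1 Finitely many actions

Let $A$ be finite, with full-support distributions. Fix $R$. Let $A_R$ be the set of actions that have a commitment contract, and let $v_a$ be that contract. Its first-order condition is
$$
h'(v_a(x))=\lambda(a)+\sum_b\gamma(a,b)\Big(1-\frac{p_b(x)}{p_a(x)}\Big). \tag{6}
$$
The multiplier $\gamma(a,b)\ge0$ is positive only if $b$ is a best response to $v_a$.

**Proposition 1.** *For $f\in\Delta(A_R)$, the mechanism $(f,v)$ is renegotiation-proof if and only if there are numbers $J(a,b)\ge0$ on $A_R^2$, positive only if $b$ is a best response to $v_a$, such that for all $a\in A_R$,*
$$
\sum_bJ(a,b)(p_b-p_a)=f(a)\lambda(a)(p_a-q_a), \tag{7}
$$
$$
f(a)\lambda(a)+\sum_bJ(a,b)\ \ge\ \sum_bJ(b,a). \tag{8}
$$
*Suppose also that, for each $a\in A_R$, the vectors $p_b-p_a$ over best responses $b\ne a$ are linearly independent. Then it suffices to consider the mixed actions generated by the Markov chain with rates $\gamma(a,b)/\lambda(a)$, started from a single action.*

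At a given rent, the whole problem thus takes $|A|$ convex programs and one linear program.

**Example 1 (Gaming on path).** Let $u=\log$, so that $R=0$, and let $r=(0,0,18)$. There are three actions.

| Action | $6p$ | Cost | Commitment wages |
|---|---|---|---|
| $a_0$ (shirk) | $(4,1,1)$ | $0$ | $(1,1,1)$ |
| $a_1$ (work) | $(2,2,2)$ | $\frac56\log2$ | $2^{-5/6}(1,4,8)$ |
| $a_2$ (game) | $(1,4,1)$ | $\log 2$ | proportional to $(5,20,17)$ |

Substitution in (6) verifies these wages. The chain moves from $a_1$ to $a_0$ at rate $14/13$, from $a_1$ to $a_2$ at rate $8/13$, and from $a_2$ to $a_0$ at rate $4/17$.

From $a_1$, its discounted occupation measure is $(326,273,136)/735$. Dividing by $\lambda\approx(1,\,2.432,\,2.201)$ and normalizing gives $f\approx(0.652,\,0.224,\,0.124)$, with profit about $2.20$. Target $a_0$ yields $2$, and target $a_2$ yields less.

The optimum therefore pays the agent to take $a_2$ with positive probability. This is the costliest action, and it produces no more revenue than shirking. It is needed because it is one of the deviations that shape the contract for $a_1$.

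### 5.2 Smooth technologies

When deviations cause at least quadratic losses, the process has no noise.

**Proposition 2.** *Suppose (IC) holds and, for some $\kappa>0$,*
$$
R+c_b-p_b\cdot v_a\ \ge\ \kappa|p_b-p_a|^2\qquad\text{for all }a\in S,\ b\in A.
$$
*Then the distribution component $p_t$ of any unraveling process is almost surely Lipschitz and solves the replicator equation*
$$
\dot p_t(x)=p_t(x)\Big(1-\frac{h'(v_{Z_t}(x))}{\lambda(Z_t)}\Big)\quad\text{for almost every }t. \tag{9}
$$

**Example 2 (One-dimensional effort).** Let $X=\{1,\dots,n\}$ and $I=\mathbb R$. Effort $e\in[0,1]$ yields a full-support distribution $p(e)$ at cost $c(e)$. Both are $C^2$, with $c'(0)\ge0$ and $c''>0$.

As in Rogerson (1985), assume that $p'(x|e)/p(x|e)$ is strictly increasing in $x$ and that $\sum_{y\le x}p(y|e)$ is convex in $e$. For $e>0$, the commitment contract satisfies Holmström's (1979) condition
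$$
h'(v_e(x))=\lambda(e)+\mu(e)\frac{p'(x|e)}{p(x|e)},\qquad \mu(e)>0. \tag{10}
$$

**Proposition 3.** *There is an optimal mechanism described by a rent $R$ and a target $\bar e$. If $\bar e=0$, effort is zero. Otherwise the distribution $F$ of effort has support $[0,\bar e]$, and $\int_{[0,e]}\lambda\,dF$ is proportional to $\exp(-\int_e^{\bar e}\lambda/\mu)$. In particular,*
$$
\mu(e)F'(e)=\int_{[0,e]}\lambda\,dF\qquad\text{for }0<e<\bar e. \tag{11}
$$
*If $0<\bar e<1$, then $\pi(\bar e)=V$.*

With two outcomes, (11) is FT's hazard-rate solution. With more, the technology enters (11) only through Holmström's two multipliers. Since $V$ averages $\pi$ over $[0,\bar e]$, an interior target lies beyond the peak of $\pi$ whenever $\pi$ is strictly single-peaked.

**Example 3 (Flexible technology).** Let the agent choose any $p\in\Delta(X)$ at a continuous, strongly convex cost $C(p)$. Suppose $C$ has a Gâteaux derivative $C_p$ at each $p$ that is a best response to some contract. Georgiadis, Ravid and Szentes (2024) show that a contract inducing $p$ equals $C_p$ plus a constant on the support of $p$. Strong convexity gives the hypothesis of Proposition 2, so unraveling follows (9).

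In particular, let $u=\log$ and $C(p)=k\,D_{KL}(p\|\nu)$, where $k>0$ and $\nu$ has full support. At zero rent, the wage inducing $p$ is $w=(p/\nu)^k$ (Castro-Pires, Kattwinkel and Knoepfle, 2025, Example 3).

**Proposition 4.** *In this specification, take a positive wage schedule $w_0$ with $\sum_x\nu(x)w_0(x)^{1/k}=1$. Define*
$$
\frac1{w_t(x)}=\frac{e^{-kt}}{w_0(x)}+s_t,\qquad p_t(x)=\nu(x)w_t(x)^{1/k},
$$
*where $s_t\ge0$ makes $p_t$ sum to one. This path generates an incentive-compatible, renegotiation-proof mechanism with zero rent. Every incentive-compatible, renegotiation-proof mechanism with $R\ge0$ is weakly less profitable than one of these.*

Although interim types have $|X|-1$ dimensions, the principal needs only one curve of contracts. Each is a harmonic mixture of the target contract and a flat wage.

## 6 Discussion and concluding remarks

In FT's game, the commitment problem supplies both the contracts and the restrictions on how often each is used. The multidimensional screening problem at the interim stage never has to be solved for an arbitrary prior.

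The results have three limits. First, outcomes are finite and menus are bounded. Second, attainment is proved only under Assumption 1, although Theorem 1 and formula (5) hold without it. Third, there is one round of renegotiation over ordinary menus, with the principal making the offer. Richer mechanisms can do better, as Attar, Bozzoli and Strausz (2026) show.

## Appendix A: Main Proofs

### A.1 A representation lemma

We use two published results.

- **Strassen (1965).** Let $\nu,\nu'$ be compactly supported probability measures on $\mathbb R^d$ with $\int\Phi\,d\nu\le\int\Phi\,d\nu'$ for all convex $\Phi$. Then there are $Y\sim\nu$ and $Y'\sim\nu'$ with $\mathbb E[Y'|Y]=Y$. By mollification, it is enough to test $C^1$ functions.
- **Meyer and Zheng (1984, Theorem 4).** The conditional variation of a real càdlàg process $Y$ is the supremum, over $0=t_0<\dots<t_n$, of $\mathbb E|Y_{t_n}|+\sum_i\mathbb E\big|\mathbb E[Y_{t_{i+1}}-Y_{t_i}|\mathcal F_{t_i}]\big|$. A sequence with uniformly bounded conditional variation has a subsequence that converges in law to a càdlàg process. Paths carry the topology of convergence in measure under $e^{-t}dt$. The result applies to vectors coordinate by coordinate.

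We also use an elementary limit. If $m$ is right-continuous, measurable and of polynomial growth, a change of variables gives
$$
\lim_{\delta\downarrow0}\frac1\delta\int_0^\infty e^{-s}[m(s+\delta)-m(s)]\,ds=\int_0^\infty e^{-s}m(s)\,ds-m(0). \tag{12}
$$

**Lemma 1.** *Let $A\subset\mathbb R^d$ be compact, $g\in\Delta(A)$, and $\beta:A\to\mathbb R^d$ bounded and Borel. The following are equivalent.*

*(a) $T(\Phi):=\int(\Phi-\beta\cdot\nabla\Phi)\,dg\ge0$ for all convex $C^1$ functions $\Phi$ that are nonnegative on $A$.*

*(b) There is a càdlàg process $Z$ in $A$ such that $M_t=Z_t-\int_0^t\beta(Z_s)ds$ is a martingale in the filtration of $Z$, and $g=\int_0^\infty e^{-t}\operatorname{Law}(Z_t)\,dt$.*

*(c) $\int(\Phi-\beta\cdot\xi)\,dg\ge0$ whenever $\Phi:\mathbb R^d\to\mathbb R$ is convex, $\xi$ is Borel, and $g$-almost everywhere $\Phi\ge0$ and $\xi\in\partial\Phi$.*

**Proof.** Clearly (c) implies (a).

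*(b) implies (c).* Subgradients of $\Phi$ are bounded on $A$, so we may take $\xi$ bounded. Let $m(t)=\mathbb E\Phi(Z_t)$. For almost every $s$, we have $\Phi(Z_s)\ge0$ and $\xi(Z_s)\in\partial\Phi(Z_s)$ almost surely. Right-continuity gives $m(0)\ge0$. For such $s$, convexity and the martingale property give
$$
m(s+\delta)-m(s)\ \ge\ \mathbb E\Big[\xi(Z_s)\cdot\int_s^{s+\delta}\beta(Z_y)\,dy\Big].
$$
Multiply by $e^{-s}/\delta$, integrate over $s$, and let $\delta\downarrow0$. By (12), the left side tends to $\int\Phi\,dg-m(0)$. By Lebesgue differentiation along each path and dominated convergence, the right side tends to $\int\xi\cdot\beta\,dg$. This proves (c).

*(a) implies (b).* We proceed in four steps.

*Step 1: an initial law.* Applying (a) to $\Phi-\min_A\Phi$ gives $T(\Phi)\ge\min_{\psi\in\Delta(A)}\int\Phi\,d\psi$ for every convex $C^1$ function $\Phi$. The expression $\int\Phi\,d\psi-T(\Phi)$ is affine in each argument and continuous in $\psi$ on the compact convex set $\Delta(A)$. The minimax theorem of Fan (1953) therefore gives one $\psi$ with $\int\Phi\,d\psi\le T(\Phi)$ for all such $\Phi$.

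*Step 2: a Markov chain.* Fix $\varepsilon\in(0,1)$ and let $\nu_\varepsilon=(1-\varepsilon)g+\varepsilon\psi$. By convexity,
$$
\int\Phi(z-\varepsilon\beta(z))\,g(dz)\ \ge\ (1-\varepsilon)\int\Phi\,dg+\varepsilon T(\Phi)\ \ge\ \int\Phi\,d\nu_\varepsilon.
$$
Strassen's theorem gives a martingale coupling from $\nu_\varepsilon$ to the image of $g$ under $z\mapsto z-\varepsilon\beta(z)$. Follow it by the conditional law of $z\sim g$ given $z-\varepsilon\beta(z)$. The result is a kernel $Q$ on $A$ with
$$
\nu_\varepsilon Q=g,\qquad \int[y-\varepsilon\beta(y)]\,Q(z,dy)=z\quad\text{for }\nu_\varepsilon\text{-almost every }z.
$$
Iterating the first identity gives $g=\sum_{j\ge1}\varepsilon(1-\varepsilon)^{j-1}\psi Q^j$.

Let $(Y_j)_{j\ge0}$ be the chain with initial law $\psi$ and kernel $Q$. Every $\psi Q^j$ is absolutely continuous with respect to $\nu_\varepsilon$. The second identity therefore shows that $N_j=Y_j-\varepsilon\sum_{i=1}^j\beta(Y_i)$ is a martingale.

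*Step 3: a limit.* Put $\eta=-\log(1-\varepsilon)$, and let $Z^\varepsilon_t=Y_j$ for $t\in[(j-1)\eta,j\eta)$. Then $\int e^{-t}\operatorname{Law}(Z_t^\varepsilon)dt=g$ exactly. Since $\eta-\varepsilon=O(\varepsilon^2)$, on the same interval
$$
Z^\varepsilon_t-\int_0^t\beta(Z_s^\varepsilon)\,ds=N_j+O(\varepsilon(1+t)), \tag{13}
$$
uniformly over paths.

Each jump of $Z^\varepsilon$ has conditional mean at most $\varepsilon\|\beta\|_\infty$ in norm. Thus each coordinate of $e^{-t}Z^\varepsilon_t$ has conditional variation at most $2\max_A|z|+\|\beta\|_\infty$. By Meyer and Zheng, $Z^\varepsilon$ converges in law to a càdlàg process $Z$ along some sequence $\varepsilon\to0$.

Discounted integrals of bounded continuous functions pass to the limit, so $\int e^{-t}\operatorname{Law}(Z_t)dt=g$. By right-continuity, $Z$ stays in $A$.

*Step 4: the drift.* Fix $0<s<t$ and $\delta>0$. Let $G$ be a bounded function of the path on $[0,s]$ that is continuous for convergence in measure. Define
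$$
H_\beta(z)=G(z)\int_0^\delta\Big(z_{t+\tau}-z_{s+\tau}-\int_{s+\tau}^{t+\tau}\beta(z_y)\,dy\Big)d\tau.
$$
By (13), $\mathbb EH_\beta(Z^\varepsilon)\to0$.

If $\tilde\beta$ is continuous, then $H_{\tilde\beta}$ is bounded and continuous on paths in $A$. For $Z$ and for every $Z^\varepsilon$, replacing $\beta$ by $\tilde\beta$ changes the expectation by at most
$$
\delta\|G\|_\infty e^{t+\delta}\int|\beta-\tilde\beta|\,dg.
$$
Continuous functions are dense in $L^1(g)$, so $\mathbb EH_\beta(Z)=0$.

Dividing by $\delta$ and letting $\delta\downarrow0$ gives $\mathbb E[G(Z)(M_t-M_s)]=0$. These functions $G$ form a multiplicative class that generates $\sigma(Z_y:y<s)$. Applying the identity at times decreasing to any given $s\ge0$ shows that $M$ is a martingale. ∎

### A.2 Proof of Theorem 1

Because contracts are bounded, $\beta$ is bounded and $\lambda$ is bounded above and away from zero. Let $g=\lambda f/\int\lambda\,df$. Then (4) is statement (a) of Lemma 1 and condition 2 is statement (b), so they are equivalent.

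Condition 1 implies (IC) after discarding a null set. We therefore assume (IC), and show that renegotiation-proofness is equivalent to (4) and implies condition 1.

*Step 1: renegotiation-proofness implies (4).* For $a\in S$ and $b\in A$, the loss from taking action $b$ under contract $v_a$ is
$$
\sigma(a,b)=R+c_b-p_b\cdot v_a=(c_b-c_a)-v_a\cdot(p_b-p_a)\ge0.
$$
Given $\Phi$ as in (4), define
$$
k_a=\nabla_p\Phi(a)+\partial_c\Phi(a)\,v_a,\qquad y_a=k_a+\big(\Phi(a)-p_a\cdot k_a\big)\mathbf 1,\qquad K=\max_A|\partial_c\Phi|.
$$
By convexity,
$$
p_b\cdot y_a=\Phi(a)+\nabla\Phi(a)\cdot(b-a)-\partial_c\Phi(a)\,\sigma(a,b)\ \le\ \Phi(b)+K\sigma(a,b).
$$
For $\varepsilon>0$ with $\varepsilon K\le1$, it follows that
$$
p_b\cdot(v_a+\varepsilon y_a)\ \le\ R+c_b+\varepsilon\Phi(b),
$$
with equality when $b=a$. As $\Phi\ge0$ on $A$, the family $v+\varepsilon y$ satisfies (1). It is bounded for small $\varepsilon$, so it is an offer.

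The derivative of its wage bill at $\varepsilon=0$ is $\int\lambda(a)\,q_a\cdot y_a\,df$, and this must be nonnegative. Finally,
$$
q_a\cdot y_a=\Phi(a)-(p_a-q_a)\cdot k_a=\Phi(a)-\beta(a)\cdot\nabla\Phi(a),
$$
which gives (4).

*Step 2: (4) implies renegotiation-proofness.* Given an offer $v'$, define the finite convex function
$$
\Phi(p,c)=\sup_{b\in S'}p\cdot v'_b-c-R.
$$
At $a\in S'$, the supremum is attained by $b=a$. Hence $\Phi(a)=p_a\cdot(v'_a-v_a)\ge0$, and $\xi(a)=(v'_a,-1)$ is a subgradient. Convexity of $h$ gives
$$
p_a\cdot[h(v'_a)-h(v_a)]\ \ge\ \lambda(a)\,q_a\cdot(v'_a-v_a)=\lambda(a)\big[\Phi(a)-\beta(a)\cdot\xi(a)\big]. \tag{14}
$$
The $f$-integral of the right side is nonnegative by Lemma 1(c).

*Step 3: renegotiation-proofness implies condition 1.* Let $D_1\subset D_2\subset\cdots$ be compact sets with union $I^X$, each containing all the $v_a$. For each $j$, the measurable maximum theorem gives a Borel family $v^j$ such that $v^j_a$ solves $(C_{a,R})$ restricted to $D_j$.

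This family satisfies (IC) with rent $R$, so it satisfies (1) and is an offer. It costs weakly less than $v$ at every action. Renegotiation-proofness forces equal cost for almost every $a$. Since this holds for all $j$, condition 1 follows. ∎

### A.3 Proof of Theorem 2

*One target.* Let $Z$ generate a renegotiation-proof mechanism, and condition its law on $Z_0=z$. For almost every $z$, the conditional law is again that of an unraveling process. Indeed, the martingale property can be tested at rational times against countably many functions, and these identities survive conditioning on $Z_0$.

Let $N(z)$ and $D(z)>0$ be the numerator and denominator in (5) under the conditional law. The original profit is $\mathbb EN(Z_0)/\mathbb ED(Z_0)$. Some such $z$ therefore has $N(z)/D(z)$ at least this large. By Theorem 1, the mechanism it generates is incentive compatible and renegotiation-proof. Formula (5) follows.

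*Existence.* A least-cost action with a flat wage is feasible. Take a maximizing sequence $(f^n,v^n)$ with rents $R_n$. By Jensen's inequality, profit is at most $\max r-h(R_n+\min c)$, so the rents are bounded.

By Theorem 1, we may assume all contracts are commitment contracts. Assumption 1 then gives $p_a\cdot h(v^n_a)\le h(R_n+\max c+L)$. With $\bar v=R_n+c_a$, the sum
$$
\sum_xp_a(x)\big[h(v^n_a(x))-h(\bar v)-h'(\bar v)(v^n_a(x)-\bar v)\big]=p_a\cdot h(v^n_a)-h(\bar v) \tag{15}
$$
is therefore uniformly bounded. Each bracket is nonnegative. By strict convexity, it tends to infinity with $|v_a^n(x)|$, uniformly over bounded $\bar v$. The probabilities $p_a(x)$ are bounded away from zero, so all contracts lie in one compact box.

Along a subsequence, $R_n\to R$ and the joint laws of $(a,v^n_a)$ converge weakly to a law $\rho$ of pairs $(a,v)$. The quantities in (2) are continuous functions of $(a,v)$. Hence (IC) holds $\rho$-almost surely, inequality (4) holds with $\rho$ in place of $f$, and the profit under $\rho$ is $V$.

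Let $f$ be the action marginal of $\rho$, and put $\hat v_a=\mathbb E_\rho[v|a]$. Then $(f,\hat v)$ satisfies (IC). By Jensen's inequality, its wage bill is at most that of $\rho$.

To check renegotiation-proofness, weight $\rho$ by $\lambda(a,v)$ and normalize. Let $g$ be the resulting action marginal, and $\hat\beta(a)$ the resulting conditional mean of $\beta(a,v)$. The pair $(g,\hat\beta)$ satisfies Lemma 1(a), and hence (c).

For any offer $v'$ against $(f,\hat v)$, inequality (14) holds $\rho$-almost surely with $v$ in place of $v_a$. Integrating and applying (c) shows that $v'$ costs at least as much as $\rho$, and so at least as much as $\hat v$. Thus $(f,\hat v)$ is renegotiation-proof and optimal. The first part of the proof supplies a single target. ∎

### A.4 Proof of Corollary 1

(i) The cost coordinate of $Z$ is bounded and has drift $-\operatorname{Cov}_{p_a}(v_a,h'(v_a))/\lambda(a)$. So this covariance has infimum zero on $S\cap\operatorname{supp}f$. Take a limit point $(a,v)$ of a minimizing sequence. Full support implies that $v$ is constant. Since $a$ is a best response to $v$, it has least cost.

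(ii) Here $h(v)=e^v$. Subtracting $R$ from every contract gives commitment contracts at zero rent. It leaves $\beta$ unchanged and multiplies $\lambda$ and all wages by $e^{-R}$. Thus (4) still holds and profit rises. ∎

## Appendix B: Proofs for Applications

### B.1 Proof of Proposition 1

*Necessity.* On $\operatorname{supp}f$, the interim problem has a differentiable convex objective and finitely many linear constraints. Let $\psi_a\ge0$ be the multiplier on the participation of type $a$. Let $J(a,b)\ge0$ be the multiplier on $p_b\cdot v'_b\ge p_b\cdot v'_a$. The first-order condition at $v'=v$ is
$$
f(a)\lambda(a)q_a=\Big(\psi_a+\sum_bJ(b,a)\Big)p_a-\sum_bJ(a,b)p_b.
$$
Summing its coordinates gives (8), with slack $\psi_a$. Substituting back gives (7). By complementary slackness, $J(a,b)>0$ only if $b$ is a best response to $v_a$. Set $J=0$ for all other pairs.

*Sufficiency.* If $J(a,b)>0$, then $c_b-c_a=v_a\cdot(p_b-p_a)$. Hence (7) gives $\sum_bJ(a,b)(b-a)=f(a)\lambda(a)\beta(a)$. For $\Phi$ as in (4), convexity and (8) give
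$$
\sum_af(a)\lambda(a)\,\beta(a)\cdot\nabla\Phi(a)\ \le\ \sum_{a,b}J(a,b)[\Phi(b)-\Phi(a)]\ \le\ \sum_af(a)\lambda(a)\Phi(a).
$$
Theorem 1 applies.

*The chain.* Under linear independence, (6) and (7) force $J(a,b)=f(a)\gamma(a,b)$ for $b\ne a$. By (8), the chain cannot leave $\operatorname{supp}f$. Let $\mathcal G$ be its generator there, and view $\lambda f$ as a row vector.

Then (8) says that $(\lambda f)(\mathrm{Id}-\mathcal G)\ge0$. So $\lambda f$ is a nonnegative combination of the rows of
$$
(\mathrm{Id}-\mathcal G)^{-1}=\int_0^\infty e^{-t}e^{t\mathcal G}\,dt.
$$
Each row, divided by $\lambda$ and normalized, satisfies (7) and (8). The profit from $f$ is a weighted average of their profits. ∎

### B.2 Proof of Proposition 2

Put $\xi(a)=(-v_a,1)$. Then $\sigma(a,b)=\xi(a)\cdot(b-a)$ and $\xi(a)\cdot\beta(a)=0$. For almost every $s$,
$$
\kappa\,\mathbb E|p_{s+\delta}-p_s|^2\ \le\ \mathbb E\,\sigma(Z_s,Z_{s+\delta})=\mathbb E\Big[\xi(Z_s)\cdot\int_s^{s+\delta}\beta(Z_y)\,dy\Big].
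$$
By Lebesgue differentiation, the integral of the right side against $e^{-s}ds$ is $o(\delta)$.

Let $M^p$ be the martingale part of $p$, and let $m(t)=\mathbb E|M^p_t-M^p_0|^2$. Orthogonality of increments gives
$$
m(s+\delta)-m(s)\le2\,\mathbb E|p_{s+\delta}-p_s|^2+2\delta^2\|\beta\|_\infty^2.
$$
By (12), $\int e^{-s}m(s)ds=0$. Hence $M^p$ is constant, which is (9). ∎

### B.3 Proof of Proposition 3

*Commitment contracts.* The mean $m(e)=\sum_xx\,p(x|e)$ is concave, with $m'>0$. The contract $v(x)=x\,c'(e)/m'(e)$ therefore induces $e$, and Assumption 1 holds.

For $e>0$, any contract inducing $e$ satisfies $p'(e)\cdot v\ge c'(e)>0$. Minimize wages subject to this inequality and the rent constraint. A solution exists by the bound following (15). It satisfies (10), with $\mu>0$ because a flat contract is infeasible.

This solution is increasing in $x$. The agent's payoff under it is therefore strongly concave in effort, and is stationary at $e$. So it is the commitment contract. At $e=0$, the commitment contract is flat, and we set $\mu(0)=0$.

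These contracts are bounded, and strong concavity gives the hypothesis of Proposition 2. Limits of solutions satisfy the same first-order conditions. By uniqueness, $v_e$, $\lambda$ and $\mu$ are thus continuous on $(0,1]$.

*The process.* By (10), $p(e)-q_e=-(\mu/\lambda)\,p'(e)$. Taking means in (9) shows that effort along an unraveling process is Lipschitz and solves
$$
\dot e=-\mu(e)/\lambda(e).
$$
From $\bar e>0$, the only solution reaches each $e\in(0,\bar e]$ at time $\int_e^{\bar e}\lambda/\mu$. It stays at zero if it gets there. Conversely, this path is an unraveling process, because $c'(e)=v_e\cdot p'(e)$ for $e>0$.

Its discounted occupation measure assigns mass $\exp(-\int_e^{\bar e}\lambda/\mu)$ to $[0,e]$. Theorem 2 and (3) now give the stated distribution, and differentiation gives (11).

*The target.* At a fixed rent, the distributions for different positive targets are normalized truncations of one measure. That measure has a positive continuous density on $(0,1)$. The derivative of profit in $\bar e$ therefore has the sign of $\pi(\bar e)$ minus profit, and it vanishes at an interior optimum. ∎

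### B.4 Proof of Proposition 4

By the proof of Corollary 1(ii) and Theorem 2, we may take zero rent and a single target. A bounded family of contracts induces distributions in a compact subset of the interior of the simplex. There, (9) has a smooth right side and a unique solution.

With $w_t=(p_t/\nu)^k$, equation (9) becomes
$$
\frac{d}{dt}\frac1{w_t(x)}=-\frac{k}{w_t(x)}+\frac{k}{\lambda(p_t)}.
$$
The last term does not depend on $x$, so integration gives the stated form. The normalization determines $s_t$ uniquely, because $\sum_xp_t(x)$ is strictly decreasing in $s_t$.

Conversely, solve (9) from any interior $p_0$. The stated form shows that $\max w_t/\min w_t$ never exceeds its initial value. Normalization gives $\min w_t\le1\le\max w_t$. So the contracts $v_t=\log w_t$ are bounded and the solution exists for all $t$.

Finally, $\frac d{dt}C(p_t)=v_t\cdot\dot p_t$. The path is therefore an unraveling process, and Theorem 1 applies. ∎
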